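\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\DO}{\mathbf{DO}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\when}[1]{^{\langle #1 \rangle}}

\begin{document}
\title{The Multiparty Communication Complexity of Finite Monoids below $\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The communication complexity of a regular language is that of evaluating a product in its syntactic monoid. In the deterministic number-on-the-forehead model, this complexity has been classified for two players, and for groups with any number of players. For no fixed $k\geq 3$ was it known which monoids have bounded $k$-party complexity. We solve this problem for three players: a finite monoid $M$ has bounded complexity if and only if, for each idempotent $e$, the map $x\mapsto exe$ is a morphism and the commutators of the units of $eMe$ are central in $eMe$. Moreover, the three-party complexity of every finite monoid is $O(1)$, $\Theta(\log\log n)$ or $\Omega(\log n)$. For every $k\geq 3$, we also prove that the $k$-party complexity of a monoid in the variety $\DO$ is $O(\log\log n)$, $\Theta(\log n)$ or $\Theta(n)$. Both classifications are decidable.
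\end{abstract}

\section{Introduction}

In the number-on-the-forehead model of Chandra, Furst and Lipton~\cite{CFL}, an input is split into $k$ parts and each of $k$ players sees all the parts but one. Lower bounds in this model apply to branching programs and to circuits. They are hard to obtain as soon as $k\geq 3$, because the views of the players then overlap. Even showing that a constant number of bits does not suffice often calls for Ramsey theory.

Szegedy~\cite{Szegedy} found that bounded communication has an algebraic meaning: the languages of bounded two-party complexity, under the worst partition of the input, are those recognised by programs over commutative monoids. Raymond, Tesson and Thérien~\cite{RTT} then set out to determine the $k$-party complexity of evaluating a product of $n$ elements of a given finite monoid. They did so for all groups, where it is bounded for nilpotent groups of class less than $k$ and linear otherwise. Tesson and Thérien~\cite{TT} did so for all monoids when $k=2$. In that case it is bounded for commutative monoids, logarithmic for the other monoids of the variety $\DO$ whose subgroups are abelian, and linear for the rest.

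Much less is known for general monoids and $k\geq 3$. The monoids that have bounded complexity for \emph{some} number of players are those of $\DO$ whose subgroups are nilpotent, as shown in Tesson's thesis~\cite{Tesson} and by Chattopadhyay, Krebs, Koucký, Szegedy, Tesson and Thérien~\cite{CKKSTT}. This does not tell what a \emph{given} number of players can do. There, work has concentrated on examples. Pudlák~\cite{Pudlak}, for instance, used Hindman's theorem to show that for $k=4$ and $k=5$, detecting a subword of length $k$ has unbounded $k$-party complexity. To our knowledge, no characterisation of the monoids of bounded complexity was available for any fixed $k\geq 3$.

We give such a characterisation for three players, in the form of two conditions on the idempotents of the monoid (Theorem~\ref{thm:bounded}). We also determine everything that happens below $\log n$: the three-party complexity of a finite monoid is $O(1)$, $\Theta(\log\log n)$ or $\Omega(\log n)$, and one can decide which (Theorem~\ref{thm:three}). The middle case does not occur for two players. The main step is a result valid for every $k\geq 3$: the $k$-party complexity of a monoid in $\DO$ is $O(\log\log n)$, $\Theta(\log n)$ or $\Theta(n)$, again decidably (Theorem~\ref{thm:DO}). This covers $\DA$, the $\J$-trivial monoids and, more generally, every monoid that has bounded complexity for some number of players.

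The idea behind the last result is as follows. With $O(\log\log n)$ bits, the players can cut the input into pieces in each of which all letters, except those of one player, occur many times on both sides. A piece of this kind could have been hidden from that player among many decoys. Hence either the other players can deal with it essentially on their own, or the monoid is hard.

\paragraph{Organisation of the paper.}
Section~\ref{sec:prelim} fixes the algebraic notions and the model. Section~\ref{sec:basic} proves lower bounds for three combinatorial problems. Section~\ref{sec:DO} classifies the monoids in $\DO$ for any number of players, and Section~\ref{sec:three} treats all monoids for three players. Section~\ref{sec:conclusion} says what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and monoids}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and take logarithms in base $2$. A \emph{subword} is a subsequence, and the \emph{alphabet} of a word is the set of its letters. For a condition $\chi$, the expression $x\when{\chi}$ stands for $x$ if $\chi$ holds, and for the empty word or the identity otherwise.

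We use the elementary theory of finite monoids as found in~\cite{Pin,Almeida}. Given a finite monoid $M$, we let $\omega\geq 1$ be such that $x^\omega$ is idempotent for all $x\in M$. For an idempotent $e$, we denote by $H_e$ the group of units of $eMe$, and we set $M_e=\{x\in M\mid e\in MxM\}$.

\paragraph{The variety $\DO$.}
A finite monoid belongs to $\DO$ if each of its regular $\J$-classes is a subsemigroup in which products of idempotents are idempotent. This class contains all finite groups and is closed under submonoids, quotients and finite products. Its aperiodic members form the variety $\DA$. We recall the standard facts that we need.

\begin{lemma}\label{lem:DO}
Let $M$ be a finite monoid.
\begin{enumerate}
\item[(a)] If $M\in\DO$ and $e$ is idempotent, then $M_e$ is a submonoid and $x\mapsto exe$ is a morphism from $M_e$ to $H_e$.
\item[(b)] If $M\notin\DO$, then there are $a,b\in M$ with $aba=a$ and $a\notin Ma^2M$, or there are idempotents $e,f$ with $efe\in H_e\setminus\{e\}$.
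\end{enumerate}
\end{lemma}

\begin{proof}
(a) When regular $\J$-classes are subsemigroups, $M_e$ is a submonoid and $eM_ee\subseteq H_e$ \cite[Section~8.1]{Almeida}. For $x,y\in M_e$, the elements $ex$ and $ye$ therefore lie in the $\J$-class of $e$, which is completely simple. With $f=(ex)^\omega$ and $f'=(ye)^\omega$, we have $ex=exef$ and $ye=f'eye$. The product $ff'$ is an idempotent of $H_e$, so it equals $e$, and $exye=exeye$.

(b) If the first alternative fails, every regular element is $\J$-equivalent to its square. Every regular $\J$-class is then a union of groups, hence a completely simple subsemigroup. One of them contains idempotents $e,f$ such that $ef$ is not idempotent. Then $efe\in H_e$ and $efe\neq e$.
\end{proof}

Let $\varphi\colon\Sigma^*\to M$ be a morphism. For $B\subseteq\Sigma$, let $w_B$ list the letters of $B$ in some fixed order, and put $e_B=\varphi(w_B)^\omega$. A word is \emph{$B$-rich} if it is a product of $|M|$ words, each containing all the letters of $B$.

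\begin{lemma}\label{lem:rich}
Let $M\in\DO$ and $B\subseteq C\subseteq\Sigma$. If $\alpha\in C^*$ is $B$-rich, then $\varphi(\alpha)\in\varphi(C^*)\,e_B\,\varphi(C^*)$.
\end{lemma}

\begin{proof}
By the pigeonhole principle, $\alpha=\alpha_1\gamma\alpha_2$, where $\varphi(\alpha_1\gamma)=\varphi(\alpha_1)$ and $\gamma$ contains all the letters of $B$. Let $f=\varphi(\gamma)^\omega$. By Lemma~\ref{lem:DO}, $e_B\in M_f$ and $fe_Bf$ is an idempotent of $H_f$, so $fe_Bf=f$. Thus $\varphi(\alpha)=\varphi(\alpha_1)f\,e_B\,f\varphi(\alpha_2)$.
\end{proof}

\subsection{Protocols and tasks}

\paragraph{Protocols.}
All protocols are deterministic. Players broadcast bits, and the transcript determines who speaks next and, at the end, the answer. When there is a promise, a protocol runs on all inputs but need only be right on those that satisfy it. We use the usual \emph{star property}, which follows by induction on the length of $\tau$: if each player has the same view on $x$ as on some input with transcript $\tau$, then $x$ has transcript $\tau$.

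For a finite monoid $M$, let $D_k(M,n)$ be the number of bits that $k$ players need to compute a product of $n$ elements of $M$, when each factor is hidden from exactly one player. The assignment of positions to players is known to all, and we take the worst one. Constants in asymptotic notation may depend on $M$ and $k$.

\begin{theorem}[\cite{RTT}]\label{thm:groups}
For a finite group $G$, we have $D_k(G,n)=O(1)$ if $G$ is nilpotent of class at most $k-1$, and $D_k(G,n)=\Theta(n)$ otherwise.
\end{theorem}

For a language $L$ we define $D_k(L,n)$ in the same way. As in~\cite{TT}, each position holds a letter or is blank. If $L$ is regular, its complexity and that of its syntactic monoid agree up to constant factors in cost and in length. Indeed, the product determines membership. Conversely, elements can be spelt as padded words of a fixed length, and a product is identified by testing membership in finitely many contexts. So our results on monoids apply to regular languages.

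\paragraph{Tasks.}
To argue by induction on the number of players, we need letters that everybody sees. A \emph{task} $T$ consists of a set $P$ of at least two players, a finite alphabet $\Sigma$ partitioned into a set $\Sigma_0$ of \emph{public} letters and sets $\Sigma_i$ of letters \emph{owned} by $i\in P$, and a morphism $\varphi$ from $\Sigma^*$ to a finite monoid $M$.

A \emph{layout} gives each position $0,\dots,n-1$ a type in $P\cup\{0\}$. In an input, a position of type $i$ is blank or holds a letter of $\Sigma_i$, and player $i$ sees exactly the positions whose type is not $i$. The players must compute $\varphi(w)$, where $w$ is the word spelt by the input. We write $D(T,n)$ for the cost under the worst layout. Taking $P=[k]$, $\Sigma_0=\emptyset$, $\Sigma_i=M\times\{i\}$ and $\varphi(x,i)=x$ gives a task $T_k(M)$ with $D(T_k(M),n)=D_k(M,n)$.

An interval of positions is \emph{common} if each player can compute it from their view and the transcript so far. The players can run any protocol on a common interval, by treating all other positions as blank. They can find its alphabet with $O(1)$ bits, since each letter is seen by someone.

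\section{Lower Bounds for Three Basic Problems}\label{sec:basic}

\subsection{Selection}

Fix $d\geq 0$. Given $N$, let $m=N^7$. The \emph{selection problem} has $d+2$ players, named $\Y,\Z,1,\dots,d$. Players $\Y$ and $\Z$ carry on their foreheads tables $y,z\in[N]^{[m]^d}$, and player $l$ carries $j_l\in[m]$. Let $j=(j_1,\dots,j_d)$. Under the promise $y_j\geq z_j$, the players must decide whether $y_j=z_j$.

We replace the players $1,\dots,d$ by advice and then use a direct product argument. This is a known way to analyse pointer problems~\cite{BHK,BPSW}, and the product statement we need is of the kind proved for forests of protocols in~\cite{PRW}. We give a direct proof.

\begin{lemma}\label{lem:selection}
For $N$ large enough, the selection problem requires at least $\log N$ bits.
\end{lemma}

\begin{proof}
Suppose a protocol costs less. Its tree has fewer than $N$ leaves and fewer than $N$ inner nodes. The \emph{advice} of $(y,z)$ lists the bit that player $l$ would send at each of their nodes, for each $l\in[d]$ and each value of $(j_{l'})_{l'\neq l}$. It has at most $A=dNm^{d-1}$ bits. Let $\mu$ be the uniform measure on pairs $(y,z)$ and let $S$ be the set of pairs with the most frequent advice, so that $\mu(S)\geq 2^{-A}$. Fixing $j$ and following this advice at the nodes of players $1,\dots,d$ gives a two-party protocol $\Pi_j$. It has fewer than $N$ leaves and makes no error on $S$.

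Let $\varepsilon=N^{-3}$, and choose a non-empty rectangle $R=Y\times Z$ that maximises $\mu(S\cap R)/\mu(R)^{1-\varepsilon}$. Comparison with the whole space gives $\mu(R)^\varepsilon\geq 2^{-A}$. Let $(y,z)$ be uniform in $R$. By subadditivity of entropy,
\[
\sum_{j\in[m]^d}\bigl(2\log N-\mathrm{H}(y_j)-\mathrm{H}(z_j)\bigr)\leq\log\frac{1}{\mu(R)}\leq AN^3 .
\]
So for some $j$ the summand is at most $d/N^3\leq 1/(2N^2)$. By Pinsker's inequality, each of $y_j$ and $z_j$ takes every value with probability at least $1/(2N)$.

For each $v\in[N]$, draw independently and uniformly $y^v\in Y$ with $y^v_j=v$ and $z^v\in Z$ with $z^v_j=v$. There are $v>v'$ such that $(y^v,z^v)$ and $(y^{v'},z^{v'})$ reach the same leaf of $\Pi_j$. The pair $(y^v,z^{v'})$ reaches it too, so $\Pi_j$ errs on one of these three pairs. Taking expectations,
\[
\sum_{v,v'}\Pr[\Pi_j\text{ errs}\mid y_j=v,\ z_j=v']\geq 1 .
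\]
As $y_j$ and $z_j$ are independent, $\Pi_j$ errs on a fraction at least $1/(4N^2)$ of $R$.

Partition $R$ into at most $N^3$ rectangles according to $y_j$, $z_j$ and the leaf reached. On each of them $\Pi_j$ errs everywhere or nowhere. Those on which it errs nowhere cover $S\cap R$; let $p_1,\dots,p_q$ be their measures relative to $R$. By maximality of $R$, the $i$-th one contains at most a fraction $p_i^{1-\varepsilon}$ of $S\cap R$. Hölder's inequality now gives
\[
1\leq\sum_i p_i^{1-\varepsilon}\leq N^{3\varepsilon}\Bigl(1-\frac{1}{4N^2}\Bigr)^{1/2}\leq\exp\Bigl(\frac{3\ln N}{N^3}-\frac{1}{8N^2}\Bigr),
\]
which is false for large $N$.
\end{proof}

\subsection{Betweenness}

In the \emph{betweenness problem}, three players carry $p\in[n]$, $q\in[n]$ and $S\subseteq[n]$. Under the promise $p<q$, they must decide whether $S$ meets $[p,q)$. Here and in the next subsection we eliminate transcripts one at a time, in the manner of Graham and Solymosi~\cite{GS} and of Beame, David, Pitassi and Woelfel~\cite{BDPW}.

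\begin{lemma}\label{lem:between}
The betweenness problem requires $\frac12\log\log n-O(1)$ bits.
\end{lemma}

\begin{proof}
Take a protocol with $r$ transcripts. For a transcript $\tau$, let $E_\tau$, $F_\tau$ and $G_\tau$ be the sets of views $(p,q)$, $(p,S)$ and $(q,S)$ that arise from inputs with transcript $\tau$. Say that $\tau$ is \emph{dead} on $X\subseteq[n]$ if no pair $p<q$ from $X$ is in $E_\tau$. We show that any $X$ with $|X|>2^r$ has a subset of size at least $|X|/(r2^{r+2})$ on which one more transcript is dead.

Split $X$ into consecutive groups of $2^r+1$ elements, discarding the remainder, and let $S$ consist of the maxima of the groups. Each group contains $p<q$ such that $(p,S)$ and $(q,S)$ belong to exactly the same sets $F_\tau$. Let $\tau$ be the transcript of $(p,q,S)$. It answers ``no'', it is not dead on $X$, and $(q,S)\in F_\tau\cap G_\tau$.

Keep the groups that yield the most frequent $\tau$, and let $X'$ be the set of their points $q$. This set is large enough. If $q<q'$ in $X'$ had $(q,q')\in E_\tau$, then $(q,q',S)$ would have transcript $\tau$ by the star property. But $[q,q')$ contains the maximum of the group of $q$, so the answer would be wrong. Hence $\tau$ is dead on $X'$.

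If $n\geq 2(r2^{r+2})^r$, then $r$ such steps give a set of at least two points on which all transcripts are dead, which is absurd. Therefore $\log n=O(r^2)$.
\end{proof}

\subsection{Verification of an intersection}

In the \emph{verification problem}, three players carry sets $y,z,s\subseteq[n]$. Under the promise $s\subseteq y\cap z$, they must decide whether $s=y\cap z$. We use Razborov's corruption lemma.

\begin{theorem}[\cite{Razborov}]\label{thm:razborov}
For $i\in\{0,1\}$, let $\mu_i$ be the uniform distribution on the pairs of $\ell$-element subsets of $[4\ell-1]$ that have exactly $i$ common elements. There are constants $\alpha,\delta\in(0,1]$ such that $\mu_1(R)\geq\alpha\mu_0(R)-2^{-\delta\ell}$ for all large $\ell$ and all rectangles $R$.
\end{theorem}

\begin{lemma}\label{lem:verify}
The verification problem requires $\frac13\log n-O(1)$ bits.
\end{lemma}

\begin{proof}
Let $r$ be large, let $\ell=r^2$, and let the ground set consist of $r$ blocks of size $4\ell-1$. It suffices to rule out a protocol with at most $r$ transcripts.

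We shall choose a point $p_i$ in block $i$, for $i=1,\dots,r$ in turn. Put $s_i=\{p_1,\dots,p_i\}$. Let $\lambda_i$ be the distribution on pairs $(y,z)$ in which the blocks are independent, block $j\leq i$ follows $\mu_1$ conditioned on the common element being $p_j$, and the other blocks follow $\mu_0$. On its support, $y\cap z=s_i$. Put $\delta_i=r^{-1}(\alpha/2r)^i$.

For $i=0,\dots,r$, we construct a transcript $\tau_i$ and a subset $Q_i$ of the support of $\lambda_i$ such that $\lambda_i(Q_i)\geq\delta_i$ and $(y,z,s_i)$ has transcript $\tau_i$ for all $(y,z)\in Q_i$. Writing $R_i$ for the smallest rectangle containing $Q_i$, we also ensure that $Q_{i+1}\subseteq R_i$, and hence $R_{i+1}\subseteq R_i$.

For $i=0$, take the most likely transcript. Given $Q_i$, fix $y$ and $z$ outside block $i+1$, apply Theorem~\ref{thm:razborov} to the rectangle that $R_i$ induces on this block, and average. As $\mu_1$ is the average of its conditionings on the common element, some $p_{i+1}$ satisfies
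\[
\lambda_{i+1}(R_i)\geq\alpha\delta_i-2^{-\delta r^2}\geq\alpha\delta_i/2 .
\]
The most likely transcript of $(y,z,s_{i+1})$ within $R_i$ then gives $\tau_{i+1}$ and $Q_{i+1}$.

There are $i<j$ with $\tau_i=\tau_j$. Take $(y,z)\in Q_j\subseteq R_i$. There exist $y',z'$ such that $(y',z)$ and $(y,z')$ are in $Q_i$. The inputs $(y',z,s_i)$, $(y,z',s_i)$ and $(y,z,s_j)$ all have the accepting transcript $\tau_i$. By the star property so has $(y,z,s_i)$, although $s_i\subsetneq y\cap z$.
\end{proof}

\section{Monoids in $\DO$}\label{sec:DO}

\subsection{The example of subwords}

Let $p<q$ be positions and let $h$ be least such that $\lfloor p/2^h\rfloor=\lfloor q/2^h\rfloor$. The \emph{midpoint} of $p$ and $q$ is $2^h\lfloor p/2^h\rfloor+2^{h-1}$. It lies in $(p,q]$, and it can be computed from $h$ and either of $p$ and $q$. So if $p$ is known to all players but one, and $q$ to all but another one, a third player can make the midpoint known to everybody by announcing $h$. This takes $O(\log\log n)$ bits. Sending the index of a differing bit is a familiar device; see for instance~\cite{CV}.

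Let $L_d$ be the language of the words over $\{a_1,\dots,a_d\}$ that have $a_1\cdots a_d$ as a subword. These languages show, on a small scale, both sides of the general argument. The protocol below removes letters from the two ends of the subword at once, as Grosshans~\cite{Grosshans} does to shorten programs over $\J$-trivial monoids.

\begin{proposition}\label{prop:subwords}
Let $k\geq 3$. Then $D_k(L_d,n)$ is $O(\log\log n)$ if $d\leq 2k-3$, and $\Theta(\log n)$ if $d\geq 2k-2$. Moreover, $D_3(L_3,n)=\Theta(\log\log n)$.
\end{proposition}

\begin{proof}
For the first bound, it suffices to show that in any task with $k\geq 2$ players, a fixed word $v\in\Sigma^*$ of length at most $2k-3$ can be detected as a subword with $O(\log\log n)$ bits. We use induction on $|v|$, the case $|v|\leq 1$ being trivial.

Let $v=av'b$, so that $k\geq 3$. Let $p$ be the first occurrence of $a$ and $q$ the last occurrence of $b$. A player who owns neither letter checks that they exist and that $p<q$, and rejects otherwise. If $a$ is public, the players look for $v'b$ after $p$; the case where $b$ is public is symmetric. If one player owns both letters, the other $k-1$ players look for $v'$ between $p$ and $q$, treating that player's letters as public. Otherwise, the players cut the input just before the midpoint of $p$ and $q$. The left part contains $a$ and the right part contains $b$. So $v$ is a subword if and only if $v=v_1v_2$ for non-empty subwords $v_1$ of the left part and $v_2$ of the right part, and induction applies.

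For any $d$, broadcasting the positions of the leftmost embedding costs $O(\log n)$ bits. For the lower bound, we reduce from selection. Let $W(y,z)=\prod_{v=1}^N b\when{y=v}c\when{z=v}$ for $y,z\in[N]$, and define recursively
\[
W(y,z,j_l,\dots,j_{k-2})=\prod_{t=1}^m x_l\when{j_l=t}\;W(y_t,z_t,j_{l+1},\dots,j_{k-2})\;\bar x_l\when{j_l=t},
\]
where $y_t,z_t$ are the subtables with first index $t$. The word $W(y,z,j)$ has $x_1\cdots x_{k-2}\,bc\,\bar x_{k-2}\cdots\bar x_1$ as a subword if and only if $y_j\leq z_j$. It uses polynomially many positions in $N$, each depending on one forehead. Lemma~\ref{lem:selection} gives the bound for $d=2k-2$, and appending letters gives it for larger $d$.

Finally, for $p<q$, the word $\prod_{v=1}^n a_1\when{p=v}a_3\when{q=v}a_2\when{v\in S}$ is in $L_3$ if and only if $S$ meets $[p,q)$, so Lemma~\ref{lem:between} applies.
\end{proof}

With four players one can go below $\log\log n$ without reaching a constant.

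\begin{proposition}\label{prop:four}
$D_4(L_4,n)$ is unbounded and is $O(\log\log\log n)$.
\end{proposition}

\begin{proof}
Unboundedness is due to Pudlák~\cite{Pudlak}. For the upper bound, we may assume that $n$ is a power of $2$. It suffices to detect $abcd$ when these letters are owned by players $1,2,3,4$ respectively, since if two owners coincide some player sees all four letters.

Let $p$ be the first $a$, $q$ the first $b$ after $p$, $s$ the last $d$, and $r$ the last $c$ before $s$. Player $3$ checks that $p<q<s$ and player $2$ that $p<r<s$. It remains to decide whether $q<r$. Both players know the midpoint $x$ of $p$ and $s$, and they announce whether $q\geq x$ and whether $r\geq x$. If the answers differ, we are done. Otherwise, up to reflection, we may assume $q,r\geq x$.

The points $2^h\lfloor s/2^h\rfloor$ divide $[0,s)$ into $O(\log n)$ intervals known to players $1,2,3$. Players $2,3$ know the interval $I$ that starts at $x$. Players $1,2$ know the interval $I'$ that contains $r$. Players $1,3$ know which intervals contain a $b$. So deciding whether a $b$ occurs from $I$ up to, but excluding, $I'$ is trivial if $I=I'$, and otherwise is a betweenness problem of size $O(\log n)$. It costs $O(\log\log\log n)$ bits by the preceding proof. If there is such a $b$, then $q<r$. If not, $q$ is the first $b$ from the start of $I'$ onwards, and player $1$ compares it with $r$.
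\end{proof}

\subsection{Light tasks}

We now define the problem that is left to the other players when a piece of the input is hidden from one of them. That player can still contribute an element of a group, which we divide out.

\begin{definition}
Let $T$ be a task with at least three players and with $M\in\DO$. Let $i\in P$ and $B\subseteq\Sigma\setminus\Sigma_i$. Put $C=B\cup\Sigma_i$ and $e=e_B$, and let $\pi\colon C^*\to B^*$ erase the letters of $\Sigma_i$. For $w\in C^*$, set
\[
\theta(w)=e\,\varphi(\pi(w))\,e\in H_e,\qquad F(w)=e\,\varphi(w)\,e\;\theta(w)^{-1}.
\]
Let $\psi$ be the quotient morphism of $C^*$ by the congruence that identifies $u$ and $u'$ when $F(xuy)=F(xu'y)$ for all $x,y\in C^*$. The \emph{derivative} $T_{i,B}$ is the task with players $P\setminus\{i\}$, alphabet $C$ and morphism $\psi$. In it, the letters of $\Sigma_i$ become public and the other letters keep their status.
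\end{definition}

By Lemma~\ref{lem:DO}, $\theta$ is a morphism to $H_e$. The map $F$ factors through $(\varphi,\theta)\colon C^*\to M\times H_e$. Hence the monoid of $T_{i,B}$ is finite, belongs to $\DO$ and can be computed from $T$.

\begin{definition}
A task with two players is \emph{light} if its complexity is bounded. A task with more players, whose monoid is in $\DO$, is \emph{light} if all its derivatives are light.
\end{definition}

The rest of this section proves the following theorem.

\begin{theorem}\label{thm:DO}
Let $k\geq 3$ and $M\in\DO$. If $T_k(M)$ is light, then $D_k(M,n)=O(\log\log n)$. Otherwise, $D_k(M,n)=\Theta(\log n)$ if all subgroups of $M$ are nilpotent of class at most $k-1$, and $D_k(M,n)=\Theta(n)$ if not. Given $M$ and $k$, one can decide which case holds.
\end{theorem}

\subsection{Upper bounds}

Fix a task with $M\in\DO$, and let $B\subseteq C\subseteq\Sigma$. For $u,u'\in C^*$, write $u\approx_{B,C}u'$ if
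\[
e_B\,\varphi(xuy)\,e_B=e_B\,\varphi(xu'y)\,e_B\qquad\text{for all }x,y\in C^*.
\]
In a factorisation $u_1\cdots u_s$, say that $u_j$ is \emph{$(B,C)$-surrounded} if there are $a\leq j\leq b$ such that $u_a\cdots u_b\in C^*$ and each of $u_a\cdots u_{j-1}$ and $u_{j+1}\cdots u_b$ can be split, at boundaries between factors, into $|M|$ words that each contain all the letters of $B$. This property depends only on the alphabets of the factors.

\begin{lemma}\label{lem:replace}
Let $w=u_1\cdots u_s$ and $w'=u_1'\cdots u_s'$, where $u_j$ and $u_j'$ have the same alphabet for each $j$. Suppose that for each $j$, either $u_j=u_j'$, or there are $B,C$ such that $u_j$ is $(B,C)$-surrounded and $u_j\approx_{B,C}u_j'$. Then $\varphi(w)=\varphi(w')$.
\end{lemma}

\begin{proof}
Replace the factors one at a time. The alphabets do not change, so a surrounded factor remains surrounded. It thus stands between two $B$-rich words of $C^*$. By Lemma~\ref{lem:rich} their images lie in $\varphi(C^*)e_B\varphi(C^*)$, so the replacement does not change the product.
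\end{proof}

\begin{lemma}\label{lem:cut}
With $O(\log\log n)$ bits, three or more players can partition a common interval $I$ into a bounded number of common intervals with the following property. For each part $K$ with at least two positions, there is a player $i$ such that every letter occurring in $K$ and not owned by $i$ occurs in $I$ both before and after $K$.
\end{lemma}

\begin{proof}
The players first find the alphabet of $I$. Call \emph{marks} the first and the last occurrence in $I$ of each letter. A mark is known to everybody except the owner of its letter. The players cut just before and just after each public mark. For every two marks with different owners, they also cut just before the midpoint, with the help of a third player.

A part $K$ with at least two positions contains no public mark, and all its marks belong to a single player $i$, whom we choose arbitrarily if there are none. A letter of $K$ that $i$ does not own has its two marks outside $K$, hence one on each side.
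\end{proof}

\begin{proposition}\label{prop:upper}
If $T$ is light, then $D(T,n)=O(\log\log n)$.
\end{proposition}

\begin{proof}
We use induction on $|P|$, the case $|P|=2$ being the definition. Let $|P|\geq 3$ and $r=(|\Sigma|+1)\,|P|\,|M|$. Starting from the whole input, the players perform $r$ rounds, applying Lemma~\ref{lem:cut} to every current part in each round. After each round they announce the number of parts, their alphabets and which of them are single positions. Let $w=u_1\cdots u_s$ be the final factorisation; $s$ is bounded.

Consider a final part $K$ with at least two positions, and the chain $I_0\supseteq I_1\supseteq\dots\supseteq I_r=K$ of the parts containing it. Their alphabets form a non-increasing sequence, so some $|P|\,|M|+1$ consecutive intervals have the same alphabet $C'$. In at least $|M|$ of the steps between them, Lemma~\ref{lem:cut} designates the same player $i$. Let $B=C'\setminus\Sigma_i$. In each such step, from $I_{t-1}$ to $I_t$, both components of $I_{t-1}\setminus I_t$ contain all the letters of $B$. These components are unions of final parts. So the factor held by $K$ is $(B,B\cup\Sigma_i)$-surrounded.

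For each such factor $u_j$, take the first pair $(i,B)$, in some fixed order, for which $B\subseteq\Sigma\setminus\Sigma_i$ and $u_j$ is $(B,B\cup\Sigma_i)$-surrounded. This pair is determined by the transcript. Player $i$ announces $\theta(u_j)$. The other players compute $\psi(u_j)$ by solving the light task $T_{i,B}$ on $K$. By induction, the total cost is $O(\log\log n)$.

It remains to see that the transcript determines $\varphi(w)$. If $\theta(u)=\theta(u')$ and $\psi(u)=\psi(u')$, then $u\approx_{B,B\cup\Sigma_i}u'$, because
\[
e_B\,\varphi(xuy)\,e_B=F(xuy)\,\theta(x)\theta(u)\theta(y).
\]
A factor held by a single position is determined by its alphabet. So Lemma~\ref{lem:replace} applies to any two inputs with the same transcript.
\end{proof}

\begin{proposition}\label{prop:log}
If $M\in\DO$ and all subgroups of $M$ are nilpotent of class at most $k-1$, then $D_k(M,n)=O(\log n)$.
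\end{proposition}

\begin{proof}
Run the same rounds, but broadcast the position of every mark and make it a part of its own. Now every letter of any other part occurs on both sides of that part. By the argument above, the factor $u$ held by a final part with at least two positions is $(C,C)$-surrounded for some $C$. With $e=e_C$, the map $u\mapsto e\varphi(u)e$ is a morphism from $C^*$ to $H_e$, and its value determines the class of $u$ for $\approx_{C,C}$. The players compute this value with $O(1)$ bits by Theorem~\ref{thm:groups}, and Lemma~\ref{lem:replace} applies again.
\end{proof}

\subsection{Lower bound}

A task with $d+2$ players \emph{encodes selection} if its players can be named $\Y,\Z,1,\dots,d$ and there are $g_0\neq g_1$ in its monoid for which the following holds. For every $N$, with $m=N^7$, there are a layout of length $O(Nm^d)$ and inputs $w(y,z,j)$ such that
\begin{itemize}
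\item the content of a public position is constant, and the content of any other position depends only on the variable carried by the player who owns it;
\item $\varphi(w(y,z,j))$ is $g_0$ if $y_j=z_j$, and $g_1$ if $y_j>z_j$.
\end{itemize}
By Lemma~\ref{lem:selection}, such a task has complexity $\Omega(\log n)$.

We start with two players. We need the following decidable criterion, for which we refer to Weber and Seidl~\cite{WS}. In a finite automaton whose states all lie on accepting runs, the number of accepting runs on a word is unbounded if and only if there are states $p\neq q$ and a word that labels paths from $p$ to $p$, from $p$ to $q$ and from $q$ to $q$.

\begin{lemma}\label{lem:two}
One can decide whether a task with two players is light. If it is not, it encodes selection.
\end{lemma}

\begin{proof}
By inserting blanks, we may assume that the layout repeats the types $0,\Y,\Z$ cyclically. An input is then a triple $(f,\alpha,\beta)$ of tracks of equal length. Write $\alpha\sim_f\alpha'$ if $(f,\alpha,\beta)$ and $(f,\alpha',\beta)$ have the same value for all $\beta$, and let $\nu(f)$ be the number of classes. If $\nu$ is bounded, the task is light: $\Z$ announces the class of $\alpha$ and $\Y$ announces the value.

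The pairs $(f,\alpha)$ in which $\alpha$ is lexicographically least in its class form an effectively regular language, by closure under Boolean operations and projections. Take a deterministic automaton for it that remembers the last letter read, erase the track $\alpha$ and remove useless states. The resulting automaton has $\nu(f)$ accepting runs on $f$. Hence boundedness of $\nu$ is decidable, and it remains to encode selection when $\nu$ is unbounded.

\emph{Inequivalent tracks.}
The criterion gives states $p\neq q$, a word $f$ and three paths labelled by $f$. Let $u,v,u'$ be the erased tracks of these paths. For each $n$, the tracks $u^{s-1}vu'^{\,n-s}$ with $s\in[n]$ are pairwise inequivalent over $f^n$. Indeed, a fixed prefix and suffix extend them to distinct least representatives.

Let $\Gamma$ be the set of tracks of length $|f|$ for player $\Z$, seen as an alphabet. For $\gamma\in\Gamma$, let $U(\gamma)$, $V(\gamma)$ and $U'(\gamma)$ be the values of $(f,u,\gamma)$, $(f,v,\gamma)$ and $(f,u',\gamma)$. Extend $U$ and $U'$ to morphisms and put
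\[
h(s,\gamma_1\cdots\gamma_n)=U(\gamma_1\cdots\gamma_{s-1})\,V(\gamma_s)\,U'(\gamma_{s+1}\cdots\gamma_n).
\]
For $s\neq s'$ in $[n]$, there is therefore some $\beta\in\Gamma^n$ with $h(s,\beta)\neq h(s',\beta)$.

\emph{Pumping.}
Let $Q=\omega\cdot|M|!$, $s=|M|+1$ and $n=2|M|+Q+1$. Choose $\beta\in\Gamma^n$ with $h(s,\beta)\neq h(s+Q,\beta)$. By the pigeonhole principle, $\beta$ has a prefix $\beta_1x$ and a suffix $x'\beta_2$, each of length at most $|M|$, with $x,x'$ non-empty, $U(\beta_1x)=U(\beta_1)$ and $U'(x'\beta_2)=U'(\beta_2)$. Let $X$ and $X'$ be the powers of $x$ and $x'$ of length $Q$. Then $U(X')$ is idempotent. Write $\beta=\beta_1\zeta\beta_2$; the positions $s$ and $s+Q$ lie in $\zeta$. For $\delta\geq 0$, put
\[
G(\delta)=h\bigl(s+Q\delta,\ \beta_1\zeta X'^{\,\delta}\beta_2\bigr).
\]
As $\beta_1$ absorbs $X$ and $\beta_2$ absorbs $X'$, for all $t\geq 0$ and $t'\geq\delta$ we have
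\begin{equation}\label{eq:shift}
h\bigl(s+Q(t+\delta),\ \beta_1X^t\zeta X'^{\,t'}\beta_2\bigr)=G(\delta).
\end{equation}
Likewise $G(1)=h(s+Q,\beta)$, which differs from $G(0)=h(s,\beta)$. For large $\delta$, increasing $\delta$ by one only repeats a factor $U(X')$ in the product. So $G$ is eventually equal to a constant $g_1$. Let $\delta_0$ be greatest with $G(\delta_0)\neq g_1$, and let $g_0=G(\delta_0)$.

Given $y,z\in[N]$, give $\Z$ the track $\beta_1X^z\zeta X'^{\,N+\delta_0-z}\beta_2$. Give $\Y$ the track $u\cdots uvu'\cdots u'$ of the same length in which $v$ is block number $s+Q(y+\delta_0)$. The public track is a fixed power of $f$, and the length is $O(N)$. By~\eqref{eq:shift}, the value for $y\geq z$ is $G(\delta_0+y-z)$. This is $g_0$ if $y=z$ and $g_1$ if $y>z$.
\end{proof}

\begin{proposition}\label{prop:lower}
A task with monoid in $\DO$ that is not light encodes selection.
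\end{proposition}

\begin{proof}
We use induction on the number $d+2$ of players, starting from Lemma~\ref{lem:two}. Let $d\geq 1$. Some derivative $T_{i,B}$ is not light, so it encodes selection. Name its players $\Y,\Z,2,\dots,d$, and give $i$ the name $1$.

The two values of $\psi$ in this encoding are separated by $F$ in some context. Adding that context as constant letters, we obtain inputs $u(y',z',j_2,\dots,j_d)$ on which $F$ takes one value $g_0$ when the selected entries are equal, and another value $g_1$ when the first is larger. The letters of $\Sigma_1$ in these inputs are constants, since they are public in the derivative.

For $t\in[m]$, let $u_t=u(y_t,z_t,j_2,\dots,j_d)$, where $y_t,z_t$ are the subtables with first index $t$. Let $v_t=u_t$ if $t=j_1$, and $v_t=\pi(u_t)$ otherwise. With $E=w_B^\omega$, define
\[
w(y,z,j)=\prod_{t=1}^m E\,v_t\,E\,\bigl(\pi(u_t)\,E\bigr)^{\omega-1}.
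\]
In $v_t$, each position reserved for a letter of $\Sigma_1$ is given to player $1$, and it holds that letter exactly when $j_1=t$. All other positions keep their types, and the letters of $E$ are constants. So the dependencies are as required, and the length is $O(Nm^d)$.

The $t$-th factor has value $e\varphi(v_t)e\,\theta(u_t)^{-1}$. This is $e$ for $t\neq j_1$, and $F(u_t)\in eMe$ for $t=j_1$. Hence $\varphi(w(y,z,j))=F(u_{j_1})$, which is $g_0$ if $y_j=z_j$ and $g_1$ if $y_j>z_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DO}]
If $T_k(M)$ is light, apply Proposition~\ref{prop:upper}. Otherwise, Proposition~\ref{prop:lower} gives $\Omega(\log n)$. If all subgroups are nilpotent of class at most $k-1$, Proposition~\ref{prop:log} matches this bound. If one is not, Theorem~\ref{thm:groups} gives $\Omega(n)$, and $O(n)$ is trivial. To decide lightness, compute the finitely many iterated derivatives with two players and apply Lemma~\ref{lem:two}.
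\end{proof}

\section{Algebraic Characterisation for Three Players}\label{sec:three}

We now consider arbitrary finite monoids.

\begin{theorem}\label{thm:bounded}
A finite monoid $M$ has bounded three-party complexity if and only if the following hold for every idempotent $e$:
\begin{enumerate}
\item[(C1)] $exye=exeye$ for all $x,y\in M$;
\item[(C2)] for all $g,h\in H_e$, the commutator $g^{-1}h^{-1}gh$ commutes with every element of $eMe$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:three}
Let $M$ be a finite monoid that does not satisfy both (C1) and (C2). If $M\in\DO$ and $T_3(M)$ is light, then $D_3(M,n)=\Theta(\log\log n)$. Otherwise, $D_3(M,n)=\Omega(\log n)$. All these conditions are decidable.
\end{theorem}

For a group, (C1) is trivial and (C2) says that it is nilpotent of class at most $2$, in agreement with Theorem~\ref{thm:groups}. The languages $L_2$, $L_3$ and $L_4$ show that all three regimes occur.

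We begin with the protocol. It retains the first and last few occurrences of each letter. This device appears in Tesson and Thérien's study of simultaneous two-party protocols~\cite{TT} and in the description of their variety by Amarilli, Labbé and Paperman~\cite{ALP}. We must in addition keep track of commutators.

\begin{proposition}\label{prop:constant}
If $M$ satisfies (C1) and (C2), then $D_3(M,n)=O(1)$.
\end{proposition}

\begin{proof}
We first check that $M\in\DO$, by excluding both alternatives of Lemma~\ref{lem:DO}(b). If $e$ and $f$ are idempotent, then so is $efe$ by (C1), which excludes the second. Suppose $aba=a$, and let $e=ab$. Then $e=(eae)(ebe)$, so $eae\in H_e$. Hence $ea^2e=(eae)^2\in H_e$, and $a=ea\in Ma^2M$. This excludes the first.

\emph{The protocol.}
We work in the task $T_3(M)$. Let $t=|M|$, and mark the first $t$ and the last $t$ occurrences of each letter. Write the input as $w=w_0c_1w_1\cdots c_sw_s$, where the $c_j$ are the marks; the place of $w_j$ is called \emph{slot $j$}. The players determine
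\begin{enumerate}
\item the word $c_1\cdots c_s$;
\item for each $j$ and each letter $a$, the number $|w_j|_a$ of occurrences of $a$ in $w_j$, modulo $\omega$;
\item for all letters $a\neq b$, the number of occurrences of $ba$ as a subword of $w$, modulo $\omega$.
\end{enumerate}
For the first two items, it suffices to know how many marks each letter has, the order of every two marks, and the number modulo $\omega$ of occurrences of each letter before each mark and in all. Each of these boundedly many questions, like those of the third item, concerns at most two letters. A player who owns neither can answer it. We show that these data determine $\varphi(w)$.

\emph{Rewriting rules.}
Say that $a$ is \emph{active} in a slot if it has at least $t$ marks on each side of it. Every letter of $w_j$ is active in slot $j$, and the slots where a given letter is active are consecutive. If $\alpha$ and $\beta$ each contain $t$ occurrences of $a$, then $\varphi(\alpha),\varphi(\beta)\in M\varphi(a)^\omega M$ by Lemma~\ref{lem:rich}, so (C1) gives $\varphi(\alpha\beta)=\varphi(\alpha a^\omega\beta)$. Thus $a^\omega$ may be inserted or deleted anywhere in a slot where $a$ is active.

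Order the alphabet. For $a<b$, let $E=(a^\omega b^\omega)^\omega$ and $e=\varphi(E)$. The word $E$ may be inserted or deleted wherever $a$ and $b$ are both active. By Lemma~\ref{lem:DO}, the elements $g=e\varphi(a)e$ and $h=e\varphi(b)e$ lie in $H_e$. Fix a word $K_{ab}\in\{a,b\}^*$ with image $\kappa=h^{-1}g^{-1}hg$. Within the slots where $a$ and $b$ are both active, the following operations preserve the value.
\begin{itemize}
\item Replacing $ba$ by $abK_{ab}$. Indeed, $EbEaE$ and $EaEbK_{ab}$ both have image $hg=gh\kappa$.
\item Exchanging $K_{ab}$ with an adjacent letter $c$, possibly a mark, provided that $a$ and $b$ are active on both sides of $c$. Indeed, $K_{ab}cE$ and $EcK_{ab}$ have the same image, as $\kappa$ commutes with $e\varphi(c)e$ by (C2).
\item Deleting $K_{ab}^\omega$, whose image is that of $E$.
\end{itemize}

\emph{Normal form.}
Sort each $w_j$ by adjacent transpositions $ba\to ab$ with $a<b$. Move each word $K_{ab}$ so created to the start of the first slot where $a$ and $b$ are both active, and keep the words gathered at the start of a slot in a fixed order. Then reduce modulo $\omega$ the exponents of these words and of the sorted letters.

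The result has the same value as $w$. It depends only on the first two items and on the residues of the numbers $N_{ab}$ of transpositions performed. Now $N_{ab}$ is the number of subwords $ba$ in $w$, minus their number in the word obtained from $w$ by merely sorting each slot. Given $c_1\cdots c_s$, the latter is a polynomial with integer coefficients in the numbers $|w_j|_a$ and $|w_j|_b$. So the three items determine $N_{ab}$ modulo $\omega$.
\end{proof}

We turn to the converse.

\begin{proposition}\label{prop:obstructions}
Let $M$ be a finite monoid.
\begin{enumerate}
\item[(a)] If (C1) fails, then $D_3(M,n)=\Omega(\log\log n)$.
\item[(b)] If $M\in\DO$ and (C2) fails, then $T_3(M)$ is not light.
\item[(c)] If $M\notin\DO$, then $D_3(M,n)=\Omega(\log n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $exye\neq exeye$, with $e$ idempotent. For $p<q$, the product
\[
e\,\Bigl(\prod_{v=1}^n x\when{p=v}\,y\when{q=v}\,e\when{v\in S}\Bigr)\,e
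\]
is $exeye$ if $S$ meets $[p,q)$, and $exye$ otherwise. Apply Lemma~\ref{lem:between}.

(b) Let $g,h\in H_e$ and $t\in eMe$ be such that $(hg)^{-1}gh$ does not commute with $t$. Regard $t$, $g$ and $h$ as letters owned by players $1$, $2$ and $3$. Consider the derivative for $i=1$ and $B=\{g,h\}$, where $e_B=e$. We have
\[
F(ght)=gh\,t\,(gh)^{-1}\neq hg\,t\,(hg)^{-1}=F(hgt),
\]
so $\psi(gh)\neq\psi(hg)$. The word $\prod_{v=1}^N g\when{y=v}h\when{z=v}$ is $gh$ if $y=z$ and $hg$ if $y>z$. Hence this derivative encodes selection and is not light.

(c) We use Lemma~\ref{lem:DO}(b). Suppose first that $aba=a$ and $a\notin Ma^2M$. The idempotent $e=ab$ is not in $Ma^2M$, since $a=ea$. Given $s\subseteq y\cap z$, consider
\[
e\prod_{v=1}^n a\when{v\in y}\,b\when{v\in s}\,a\when{v\in z}\,b\when{v\in z}\,a\when{v\in s}\,b\when{v\in y}.
\]
The $v$-th factor is $a^2b^2$ if $v\in(y\cap z)\setminus s$, and it is $1$ or $e$ otherwise. So the product is $e$ if and only if $s=y\cap z$, and Lemma~\ref{lem:verify} applies.

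Suppose next that $e,f$ are idempotents with $g=efe\in H_e\setminus\{e\}$. Given an instance of selection with $d=1$, consider
\[
\prod_{t=1}^m\prod_{v=1}^N e\,f\when{y_t\neq v}\,f\when{z_t\neq v}\,f\when{j\neq t}\,e .
\]
A factor is $e$ if $t=j$ and $y_t=z_t=v$, and it is $g$ otherwise. The product is thus $g^{mN-1}$ if $y_j=z_j$, and $g^{mN}$ if not. These elements differ, so Lemma~\ref{lem:selection} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bounded} and~\ref{thm:three}]
If (C1) and (C2) hold, the complexity is bounded by Proposition~\ref{prop:constant}. Suppose that one of them fails. If $M\notin\DO$, Proposition~\ref{prop:obstructions}(c) gives $\Omega(\log n)$. If $M\in\DO$ and $T_3(M)$ is not light, Theorem~\ref{thm:DO} gives the same bound. In the remaining case, (C2) holds by Proposition~\ref{prop:obstructions}(b), so (C1) fails. The complexity is then $\Theta(\log\log n)$, by Proposition~\ref{prop:obstructions}(a) and Theorem~\ref{thm:DO}. Lightness is decidable by Theorem~\ref{thm:DO}, and the other conditions can be checked on the multiplication table.
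\end{proof}

A letter is \emph{neutral} for a language if inserting or deleting it never affects membership. A language that has a neutral letter and bounded $k$-party complexity, for some fixed $k$, is regular~\cite{CKKSTT}. So the characterisation extends to languages that are not assumed to be regular.

\begin{corollary}
A language with a neutral letter has bounded three-party complexity if and only if it is regular and its syntactic monoid satisfies (C1) and (C2).
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

For three players, conditions (C1) and (C2) play the part that commutativity plays for two, and $\log\log n$ is the only growth rate that a regular language can have strictly between a constant and $\log n$. Within $\DO$, the three-party classification is complete: the complexity is $O(1)$, $\Theta(\log\log n)$, $\Theta(\log n)$ or $\Theta(n)$. Outside $\DO$ we have proved a logarithmic lower bound, but we have not determined which larger rates occur.

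For $k\geq 4$, Theorem~\ref{thm:DO} identifies the monoids of $\DO$ that have sublogarithmic complexity, but we do not characterise those of bounded complexity. Proposition~\ref{prop:four} shows that the gap below $\log\log n$ disappears with four players. It is natural to ask whether, for each $k$, the unbounded rates in that range are exactly finitely many iterated logarithms.

\end{document}
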